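# The best separating direction in increasing dimension: exact remainder and the range of normal approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two groups measured on $p$ outcomes can be compared along the nonnegative linear combination that maximizes the Mann–Whitney statistic. Davidov and Peddada gave the normal limit of this direction for fixed $p$ and an interior population maximizer. We allow any $p=o(N)$, where $N$ is the total sample size, and we allow the maximizer to lie on the boundary. Under tail, smoothness and curvature conditions, the estimator differs from a projected sample mean by $O_P\{(p/N^2)^{1/3}+p/N\}$, with no logarithmic factor. Away from the boundary this order is exact for every model satisfying the conditions, and the normal approximation holds if and only if $p^2/N\to0$. Earlier results for such rank estimators required $p$ to be of smaller order than $N^{1/6}$.

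*Key words and phrases:* Bahadur representation, maximum rank correlation, order-restricted inference, $U$-processes.

## 1. Introduction

Toxicological and clinical studies often record many correlated outcomes on each subject and ask which weighted sum of them best distinguishes a treated group from a control. The number of outcomes need not be small relative to the number of subjects, and some outcomes may deserve no weight at all. A large sample theory for the estimated weights should accommodate both features.

Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_m$ be independent random samples in $\mathbb R^p$, and put $N=n+m$. For $s$ in $\mathcal S_+^{p-1}$, the set of unit vectors with nonnegative coordinates, define
$$
\Psi(s)=\mathbb P(s^TX\le s^TY),\qquad 
\Psi_{n,m}(s)=\frac1{nm}\sum_{i=1}^n\sum_{j=1}^m \mathbb I(s^TX_i\le s^TY_j).
$$
The maximizer $s_0$ of $\Psi$ is the *best separating direction*. It is estimated by any measurable maximizer $\hat s$ of $\Psi_{n,m}$. Davidov and Peddada (2013) built their inference for the linear stochastic order on this estimator. Their Theorem 3.1 states that $N^{1/2}(\hat s-s_0)$ is asymptotically normal when $p$ is fixed and $s_0$ is interior.

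Apart from the sign constraint, $\hat s$ is the maximum rank correlation estimator of Han (1987) for a binary response. It is also the marker combination with the largest empirical area under the ROC curve [Pepe and Thompson (2000)]. Its fixed-dimensional theory goes back to Sherman (1993). Subbotin (2007) bounded the error of the normal approximation by a quantity close to $N^{-1/6}$, which corresponds to a remainder close to $N^{-2/3}$.

The closest work in increasing dimension is Fan, Han, Li and Zhou (2020). For an interior parameter they obtained the rate $(p/N)^{1/2}$ and, up to a logarithm, a remainder of order $p^{3/4}N^{-5/8}$. This gives normality for $p$ of smaller order than $N^{1/6}$. They suggested that rank estimators may need a much stronger condition than $p^2/N\to0$, the threshold found by Portnoy (1988) for exponential families.

We show that for $\hat s$ the threshold is exactly $p^2/N\to0$. More precisely, the remainder in the linear expansion of $\hat s$ has the exact order
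$$
\delta_N=\Big(\frac{p}{N^2}\Big)^{1/3}+\frac pN .
$$
The upper bound holds for all $p=o(N)$ and wherever $s_0$ lies in $\mathcal S_+^{p-1}$.

Section 2 gives the assumptions and a maximal inequality for the nonsmooth part of $\Psi_{n,m}$. Section 3 contains the expansion and the results on its sharpness. Section 4 discusses what remains open. Proofs are collected in the Appendix.

## 2. Some properties of the rank criterion

The dimension and the distributions may vary with $N$, subject to $2\le p=o(N)$. Put $r=(p/N)^{1/2}$. We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm.

Both criteria are invariant under rescaling of $s$. We therefore represent a direction near $s_0$ by $s_0+\theta$, where $\theta$ lies in the convex set
$$
\Theta=\{\theta\in s_0^\perp: s_0+\theta\ge0\}.
$$
We write $\Psi(\theta)$ for $\Psi(s_0+\theta)$, and take all derivatives within $s_0^\perp$. The estimator corresponds to $\hat\theta=\hat s/(s_0^T\hat s)-s_0$. Decompose
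$$
X=Us_0+\xi,\qquad Y=Vs_0+\eta,\qquad \xi,\eta\in s_0^\perp ,
$$
and let $\gamma=\nabla\Psi(0)$. The following conditions involve a constant $B\ge1$ that does not depend on $N$.

**(C1)** $\min(n,m)\ge N/B$. For every unit vector $a$, $\mathbb E e^{(a^T\xi)^2/B}\le2$ and $\mathbb E e^{(a^T\eta)^2/B}\le2$.

**(C2)** The conditional densities $f(\cdot\mid\xi)$ of $U$ and $g(\cdot\mid\eta)$ of $V$ are $B$-Lipschitz, with $\int f'^2/f\le B$ and $\int g'^2/g\le B$.

**(C3)** $\Psi(s_0)-\Psi(s)\ge\|s-s_0\|^2/B$ on $\mathcal S_+^{p-1}$, and $H:=-\nabla^2\Psi(0)+B\gamma\gamma^T\succeq I/B$.

If $s_0$ is interior, then $\gamma=0$, $H$ is the negative Hessian, and the second part of (C3) follows from the first. Davidov and Peddada also use a nonsingular Hessian in their proof. We list it as an assumption because uniqueness of a maximizer does not by itself imply it. Throughout, $C$ and $c$ are positive constants depending only on $B$.

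**Example 2.1.** Let $X\sim N(0,\Sigma_1)$ and $Y\sim N(\nu,\Sigma_2)$ with $\nu\ge0$. Suppose that $n/m$, $\|\nu\|$ and the eigenvalues of $\Sigma_1,\Sigma_2$ are bounded away from zero and infinity. Then (C1) and (C2) hold.

Put $\Omega=\Sigma_1+\Sigma_2$ and $\chi(s)=\nu^Ts/(s^T\Omega s)^{1/2}$, so that $\Psi=\Phi(\chi)$. The first-order condition at $s_0$ bounds $\chi(s)$ by $\chi(s_0)$ times the cosine of the $\Omega$-angle between $s$ and $s_0$. This gives quadratic growth. Differentiating $\chi(s)(s^T\Omega s)^{1/2}=\nu^Ts$ twice gives $-a^T\nabla^2\Psi(0)a\ge c-C|\gamma^Ta|$ for unit $a\perp s_0$. Thus (C3) holds for large $B$, whether or not $s_0$ is interior.

Let $k_\theta(x,y)=\mathbb I\{(s_0+\theta)^T(y-x)\ge0\}$, $\psi_1(x,\theta)=\mathbb Ek_\theta(x,Y)$ and $\psi_2(y,\theta)=\mathbb Ek_\theta(X,y)$. Hoeffding's decomposition is $\Psi_{n,m}=\Psi+L+R$, where
$$
L(\theta)=\frac1n\sum_i\psi_1(X_i,\theta)+\frac1m\sum_j\psi_2(Y_j,\theta)-2\Psi(\theta)
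$$
and $R=\sum_iR_i$ with
$$
R_i(\theta)=\frac1{nm}\sum_j\{k_\theta(X_i,Y_j)-\psi_1(X_i,\theta)-\psi_2(Y_j,\theta)+\Psi(\theta)\}.
$$
The *score* $S=\nabla L(0)$ is a sum of two independent centered sample means. Put $\Delta=N\operatorname{Cov}(S)$.

**Proposition 2.1.** *Assume (C1) and (C2).*

*(i) $\|\gamma\|+\|\nabla^2\Psi(0)\|\le C$ and $\|\nabla\Psi(\theta)-\gamma-\nabla^2\Psi(0)\theta\|\le C\|\theta\|^2$.*

*(ii) $\Delta\preceq CI$, and $\mathbb E\sup_{\|\theta\|\le\rho}\|\nabla L(\theta)-S\|\le C\rho r$ for every $\rho>0$.*

*(iii) If (C3) also holds, then $\Delta\succeq cI$.*

All discontinuities of the criterion are thus carried by $R$, whose local oscillation is controlled next.

**Theorem 2.1.** *Assume (C1) and (C2). Let $t\in s_0^\perp$ be fixed, $N\delta\ge N^{1/4}$ and $p\le q\le N\delta$. Then*
$$
\Big\|\sup_{\|\theta-t\|\le\delta}|R(\theta)-R(t)|\Big\|_{L_q}\le C\,\frac{\sqrt{q\delta}+q\delta}{N},\tag{2.1}
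$$
$$
\Big\|\sup_{\|\theta-t\|\le\delta}\Big[\sum_i\{R_i(\theta)-R_i(t)\}^2\Big]^{1/2}\Big\|_{L_q}\le C\,\frac{\sqrt{\delta}+\sqrt q\,\delta}{N}.\tag{2.2}
$$

Chaining in the Frobenius norm alone, as in Fan et al. (2020) and Chen and Kato (2020), leads to a term of order at least $p\sqrt\delta/N$. The improvement in (2.1) comes from also using the operator norm. The role of that norm in moment bounds for $U$-processes is well known; see Clémençon, Lugosi and Vayatis (2008). The new ingredient is Lemma A.1, an operator norm entropy bound that contains no factor $\log N$.

## 3. Directional inference

### 3.1. Background and motivation

Near zero, $\Psi+L$ is approximately quadratic. This suggests comparing $\hat\theta$ with $\Pi(S)$, where
$$
\Pi(v)=\arg\max_{\theta\in\Theta}\{(\gamma+v)^T\theta-\tfrac12\theta^TH\theta\}.
$$
Equivalently, $\Pi(v)$ is the projection of $H^{-1}(\gamma+v)$ onto $\Theta$ in the metric defined by $H$.

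Moving a distance $\delta$ from $\Pi(S)$ costs about $\delta^2$ in the smooth part. By (2.1), it can gain about $(\sqrt{p\delta}+p\delta)/N$ in $R$. The two balance at $\delta_N$, as in the cube root calculus of Kim and Pollard (1990). The difficulty is that $\Pi(S)$ and $R$ are computed from the same data, and a union bound over the possible centers would cost a logarithm.

Some statements require $s_0$ to be separated from the boundary by more than the sampling error:

**(C4)** $(N/\log p)^{1/2}\min_k s_{0,k}\to\infty$.

For a fixed model, (C4) says only that $s_0$ is interior.

### 3.2. Large sample behavior

**Theorem 3.1.** *Assume (C1)–(C3) and $p=o(N)$. Then $\|\hat s-s_0\|=O_P(r)$ and*
$$
\|\hat\theta-\Pi(S)\|+\|\hat s-s_0-\Pi(S)\|=O_P(\delta_N).\tag{3.1}
$$
*On an enlarged probability space there is $G\sim N(0,\Delta)$ such that (3.1) also holds with $N^{-1/2}G$ in place of $S$. Under (C4), $\Pi$ may be replaced by $H^{-1}$ in both statements.*

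When $p^2/N\to0$, the entire vector $N^{1/2}(\hat s-s_0)$ is therefore within Euclidean distance $O_P\{(p^2/N)^{1/6}\}$ of a projected Gaussian vector. The entire statement is valid along sequences in which coordinates of $s_0$ approach zero at any rate. For a fixed model we get a limit of the type familiar from constrained estimation [Geyer (1994), Andrews (1999)].

**Corollary 3.1.** *Let the dimension and the distributions be fixed, assume (C1)–(C3), and let $n/N$ converge, so that $\Delta\to\Delta_0$. Then*
$$
N^{1/2}(\hat s-s_0)\Rightarrow\arg\max_{\theta\in\mathcal C}\{G_0^T\theta-\tfrac12\theta^TH\theta\},\qquad G_0\sim N(0,\Delta_0),
$$
*where $\mathcal C=\{\theta\in s_0^\perp:\gamma^T\theta=0,\ \theta_k\ge0\text{ whenever }s_{0,k}=0\}$. In this setting both this limit and Theorem 3.1 remain true if the exponential moments in (C1) are replaced by finite fourth moments.*

For interior $s_0$ the limit is $N(0,H^{-1}\Delta_0H^{-1})$, as in Davidov and Peddada (2013).

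### 3.3. Sharpness

Write $Z_N\asymp_Pa_N$ if both $Z_N/a_N$ and $a_N/Z_N$ are bounded in probability.

**Theorem 3.2.** *Under (C1)–(C4),*
$$
\|\hat s-s_0-H^{-1}S\|\asymp_P\delta_N .
$$
*If $p^2/N\to0$, then also $\|\hat\theta-H^{-1}S\|\asymp_P(p/N^2)^{1/3}$.*

The lower bound holds for every sequence of models satisfying the conditions and for every choice of maximizer. In particular, for fixed $p$ the remainder is of order exactly $N^{-2/3}$.

**Corollary 3.2.** *Assume (C1)–(C4). Let $\Sigma=H^{-1}\Delta H^{-1}$, extended to $\mathbb R^p$ by $\Sigma s_0=0$. The following are equivalent:*

*(a) $p^2/N\to0$;*

*(b) $N^{1/2}\|\hat s-s_0-H^{-1}S\|\to0$ in probability;*

*(c) for every sequence of unit vectors $a\in\mathbb R^p$, the Lévy distance between the law of $N^{1/2}a^T(\hat s-s_0)$ and $N(0,a^T\Sigma a)$ tends to zero.*

When $p^2/N$ does not tend to zero, these two results use the normalization $\|\hat s\|=1$. The next result shows that no other normalization removes the obstruction in general.

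**Proposition 3.1.** *Let $m=2n$, $\liminf p^2/N>0$ and $p^3/N^2\to0$. Put $s_0=p^{-1/2}(1,\dots,1)^T$, take a unit vector $e\perp s_0$, and let $J=(s_0e^T+es_0^T)/2$. Suppose that*
$$
X\sim N(0,I+J),\qquad Y\sim N(\kappa s_0,I-J).
$$
*For every $\varepsilon>0$ there are constants $\kappa,c_*>0$ such that (C1)–(C4) hold and*
$$
\liminf\mathbb P\{e^T\hat\theta\ge c_*p/N,\ \ e^T(\hat\theta-H^{-1}S)\ge c_*p/N\}\ge1-\varepsilon .
$$

Here a contrast whose true value is zero is estimated as positive with probability close to one. Rescaling $\hat s$ does not change that sign, so no centered normal approximation is possible for this contrast.

## 4. Concluding remarks and some open problems

The discontinuity of the Mann–Whitney criterion enlarges the remainder of $\hat s$ from $p/N$ to $(p/N^2)^{1/3}$ when $p\le N^{1/2}$. Both terms reach $N^{-1/2}$ at the same dimension. Consequently the range of normal approximation is the same as for a typical smooth estimator.

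Our results concern two independent samples. We have not treated rank regression with a general response, which Fan et al. (2020) cover, and the lower bound is proved only under (C4). It would be useful to know how the threshold changes under polynomial tails when $p\to\infty$. It is also open whether a bias correction restores normality of individual contrasts beyond $p\asymp N^{1/2}$.

## Appendix: Proofs

We use the following published results. Below, $\epsilon$ and $\epsilon'$ are independent vectors of independent random signs, and $q\ge2$.

**(T1)** [Haussler (1995).] For $k>0$, the traces of homogeneous half-spaces of $\mathbb R^p$ on $M$ points split into at most $\{C(1+M/k)\}^{Cp}$ classes, such that two traces in one class differ in at most $k$ points.

**(T2)** [Hanson–Wright inequality; Rudelson and Vershynin (2013).] For a fixed matrix $M$, $\|\epsilon^TM\epsilon'\|_{L_q}\le C(\sqrt q\|M\|_F+q\|M\|)$.

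**(T3)** [Talagrand (1996).] A convex $l$-Lipschitz function of $\epsilon$ deviates from its mean by more than $x$ with probability at most $Ce^{-cx^2/l^2}$. In particular, the $L_q$ norm of $\|M\epsilon\|$ is at most $\|M\|_F+C\sqrt q\|M\|$.

**(T4)** [Bonis (2020), Theorem 1.] Let $Z_1,\dots,Z_k$ be i.i.d. in $\mathbb R^d$ with mean zero, identity covariance and finite fourth moments. The quadratic Wasserstein distance between the law of $k^{-1/2}\sum Z_i$ and $N(0,I)$ is at most
$$
14\,d^{1/4}\,\|\mathbb E(Z_1Z_1^T\|Z_1\|^2)\|_F^{1/2}\,k^{-1/2}.
$$

**(T5)** [Bednorz and Latała (2014).] Let $\mathcal A\subset\mathbb R^n$ be finite and $w=\mathbb E\max_{a\in\mathcal A}\epsilon^Ta$. Each $a\in\mathcal A$ can be written as $a'+a''$ in such a way that $\max\|a'\|_1\le Cw$ and $\mathbb E\max \mathbf g^Ta''\le Cw$, where $\mathbf g\sim N(0,I)$.

By *chaining* we mean summing over the links between successive nets, with at most $e^{Cp(k+1)}$ links at level $k$. For $q\ge p$, the $L_q$ norm of the largest link at level $k$ is at most $e$ times the largest $L_{Cq(k+1)}$ norm of a single link. Put $T=V-U$ and $W=\eta-\xi$.

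**Proof of Proposition 2.1.** (i) By (C2), $f$ and $g$ are bounded by $\sqrt B$, and so are $\int|f'|$ and $\int|g'|$. Given $(\xi,\eta)$, the density of $T$ is $\pi(t)=\int f(u)g(u+t)\,du$. Its derivative $\pi'(t)=\int f(v-t)g'(v)\,dv$ is bounded and $C$-Lipschitz. The claims follow from (C1) and
$$
\nabla\Psi(\theta)=\mathbb E\{\pi(-\theta^TW)W\},\qquad
\nabla^2\Psi(\theta)=-\mathbb E\{\pi'(-\theta^TW)WW^T\}.\tag{A.1}
$$

(ii) We have
$$
\nabla\psi_1(X,\theta)=\mathbb E\{g(U-\theta^TW\mid\eta)W\mid X\},\qquad
\nabla\psi_2(Y,\theta)=\mathbb E\{f(V+\theta^TW\mid\xi)W\mid Y\}.
$$
Denote their values at zero by $\phi_1$ and $\phi_2$. Both have mean $\gamma$ and uniformly sub-Gaussian marginals, so $\Delta\preceq CI$.

Consider $a^T\{\nabla L(\theta)-S\}$ for $\|a\|\le1$ and $\|\theta\|\le\rho$. Since $f$ and $g$ are Lipschitz, the variables being averaged have increments of subexponential norm at most $C(\rho\|a-a'\|+\|\theta-\theta'\|)$. Bernstein's inequality and chaining over Euclidean nets bound the expected supremum by $C\rho(r+r^2)$.

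(iii) Let $\|a\|=1$. By (C3), either $-a^T\nabla^2\Psi(0)a\ge c$ or $|\gamma^Ta|\ge c$.

In the first case, use $\pi'(0)=\int fg'=-\int f'g$ to write
$$
-a^T\nabla^2\Psi(0)a=\mathbb E\Big\{(a^T\phi_1)(a^T\xi)\frac{f'}f(U\mid\xi)\Big\}
+\mathbb E\Big\{(a^T\phi_2)(a^T\eta)\frac{g'}g(V\mid\eta)\Big\}.
$$
The ratios $f'/f$ and $g'/g$ have conditional mean zero, so both terms are covariances. By Cauchy–Schwarz their sum is at most $C(a^T\Delta a)^{1/2}$.

In the second case, choose $u_0$ with $\mathbb P(U>u_0)+\mathbb P(V>u_0)=2\varepsilon$. By symmetry we may suppose $\mathbb P(U>u_0)\ge\varepsilon$. The marginal density $g_V$ is Lipschitz, so $g_V\le C\varepsilon^{1/2}$ on $(u_0,\infty)$. Moreover
$$
|a^T\phi_1|\le g_V(U)|a^T\xi|+Cg_V(U)^{1/2},\qquad \mathbb P(|a^T\xi|>C\varepsilon^{-1/4})\le\varepsilon/2 .
$$
Hence $|a^T\phi_1|\le C\varepsilon^{1/4}$ with probability at least $\varepsilon/2$, while $|\mathbb Ea^T\phi_1|\ge c$. Taking $\varepsilon$ to be a small constant gives $\operatorname{Var}(a^T\phi_1)\ge c$. ∎

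For Theorem 2.1, let $A(\theta)$ be the $n\times m$ matrix with entries $k_\theta(X_i,Y_j)$. Write $|M|$ for the entrywise absolute value of a matrix, and define the pseudometric
$$
\varrho(\theta,\theta')=\big\|\,|A(\theta)-A(\theta')|\,\big\| .
$$
The matrix $M=A(\theta)-A(\theta')$ has entries $0,\pm1$, and therefore
$$
\|M\|\le\varrho\le\|M\|_F,\qquad \|M\|_F^2=\mathbf 1^T|M|\mathbf 1\le N\varrho.\tag{A.2}
$$

**Lemma A.1.** *Assume (C1) and (C2). Let $D=N\delta\ge\max(p,N^{1/4})$ and $y\ge1$. With probability at least $1-e^{-yD}$, the ball $\{\|\theta-t\|\le\delta\}$ has $\varrho$-diameter at most $CyD$ and, for every $u\in(0,1]$, splits into at most $(C/u)^{Cp}$ sets of $\varrho$-diameter at most $CyuD$.*

*Proof.* It suffices to obtain diameters $Cyu^{1/4}D$ for $u=2^{-k}$, $k\ge0$. If $u<N^{-1/8}$, then (T1) gives $(CN^2)^{Cp}\le(C/u)^{Cp}$ classes of diameter zero. So let $u\ge N^{-1/8}$, and put
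$$
\lambda=u\delta,\qquad \varepsilon=u^2\delta,\qquad x(\tau)=C_0yD\log(e\tau),
$$
with $C_0$ a large constant. Cover the ball by at most $(3/u^2)^p$ balls of radius $\varepsilon$, using the ball itself when $u=1$. Fix one center $\theta_0$, and let $z_i=U_i+\theta_0^T\xi_i$ and $z_j'=V_j+\theta_0^T\eta_j$. Call $(i,j)$ *near* if $|z_i-z_j'|\le2\lambda$ and *far* otherwise.

*A counting bound.* Let $w\ge0$ satisfy $\omega=\mathbb E(e^{w(\xi)}-1)\le2$, and let $x\ge1$. With probability at least $1-4Ne^{-x}$, every interval $I$ of length $8\mu$ satisfies
$$
\sum_iw(\xi_i)\mathbb I(z_i\in I)\le C(N\mu\omega+x).\tag{A.3}
$$
To see this, let $Z_I$ be the same sum over a cell $I$ of the grid of mesh $\mu$. Then $\mathbb Ee^{Z_I}\le e^{\alpha_I}$, where $\alpha_I=n\mathbb E\{(e^w-1)\mathbb I(z_1\in I)\}$. Since $f$ is bounded, $\alpha_I\le\alpha:=CN\mu\omega$. Also $\sum_I\alpha_I\le2N$. Markov's inequality for $e^{Z_I}-1$ gives $\mathbb P(Z_I>\alpha+x)\le2\alpha_Ie^{-x}$, and summing over the cells proves (A.3).

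*Far pairs.* For $l\ge0$ put $\mu=2^l\lambda$ and $\tau=\mu/\varepsilon=2^l/u$. Note that $N\mu\le\tau D$. Apply (A.3), with $x=x(\tau)$, to the following weights and to their analogues for the second sample:

- $w=1$;
- $w=(a^T\xi)^2/(2B)$, for $a$ in a $1/4$-net of the unit sphere;
- $w=(a_0^T\xi)^2\mathbb I(|a_0^T\xi|>\tau/2)/(2B)$, for $a_0$ in a $1/\tau$-net of the unit ball. Here $\omega\le C\tau^{-2}$.

The first two families show that $\#\{i:z_i\in I\}$ and $\|\sum_{z_i\in I}\xi_i\xi_i^T\|$ are at most $C\tau x(\tau)$. For $\|a\|\le1$, let $a_0$ be the nearest point of the last net. Then
$$
\mathbb I(|a^T\xi|>\tau)\le4\tau^{-2}\big[(a_0^T\xi)^2\mathbb I(|a_0^T\xi|>\tau/2)+\{(a-a_0)^T\xi\}^2\big].
$$
Consequently
$$
\#\{i:z_i\in I,\ |a^T\xi_i|>\tau\}\le C\tau^{-2}x(\tau).\tag{A.4}
$$

Now let $\theta=\theta_0+\varepsilon a$, and suppose that $A_{ij}(\theta)\ne A_{ij}(\theta_0)$ for a far pair. Then $2\lambda<|z_i-z_j'|\le2\varepsilon\max(|a^T\xi_i|,|a^T\eta_j|)$. So for some $l\ge0$ we have $|z_i-z_j'|\le4\mu$, and one of $|a^T\xi_i|$, $|a^T\eta_j|$ exceeds $\tau$.

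The matrix with entries $\mathbb I(|z_i-z_j'|\le4\mu,\ |a^T\xi_i|>\tau)$ has row sums at most $C\tau x(\tau)$. By (A.4), its column sums are at most $C\tau^{-2}x(\tau)$. Its norm is at most the geometric mean of these bounds, $C\tau^{-1/2}x(\tau)$. The same holds with the samples exchanged. Summing over $l$, the far part of $|A(\theta)-A(\theta_0)|$ has norm at most
$$
CyDu^{1/2}\log(e/u)\le CyDu^{1/4}.
$$
When $u=1$, (A.3) with $w=1$ also bounds the number of near pairs in each row and column by $CyD$. This proves the bound on the diameter of the whole ball.

*Near pairs.* Using quantiles of the average of the laws of $z_1$ and $z_1'$, partition $\mathbb R$ into at most $N$ intervals. Each has length at least $2\lambda$ and probability at most $C\lambda$ under both laws. The points of a near pair lie in equal or adjacent intervals.

Let $k_0=\lceil x(1/u)/(N\lambda)\rceil$. There are at most $(N+1)^{k_0}$ unions of at most $k_0$ intervals, and $N\lambda\ge N^{1/8}$. By Chernoff's bound, for a large constant $C_1$, with probability at least $1-e^{-x(1/u)}$ every such union contains at most $C_1k_0N\lambda$ of the $N$ points.

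Call an interval *heavy* if it contains more than $C_1N\lambda$ points. There are then fewer than $k_0$ heavy intervals, and together with their neighbors they contain at most $Cx(1/u)$ points. The near pairs with no point in a heavy interval form a matrix of norm at most $3C_1uD$. The other near pairs number at most $Cx(1/u)^2$. Apply (T1) to the differences $Y_j-X_i$ of these pairs, with $k=(yuD)^2$. This splits the ball around $\theta_0$ into at most $(C/u)^{Cp}$ classes. Within a class, those pairs contribute at most $yuD$ to $\varrho$, by (A.2). Each class therefore has diameter at most $Cyu^{1/4}D$.

Finally, for given $(k,l)$ the total failure probability is at most $N(C\tau)^{Cp}e^{-x(\tau)}$, where $\tau=2^{k+l}$. Since $D\ge\max(p,N^{1/4})$, the sum over $(k,l)$ is at most $e^{-yD}$ for large $C_0$. ∎

**Proof of Theorem 2.1.** Let $\Upsilon$ be the least integer $y\ge1$ for which the conclusion of Lemma A.1 holds. Then $\|\Upsilon\|_{L_q}\le C$ for $q\le D$. Symmetrizing each sample in turn bounds the left side of (2.1) by
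$$
\frac4{nm}\Big\|\sup_{\|\theta-t\|\le\delta}|\epsilon^T\{A(\theta)-A(t)\}\epsilon'|\Big\|_{L_q}.
$$
Condition on the data and chain from $t$ along the partitions with $u=2^{-k}$. The chain is finite because $\varrho<1$ implies $\varrho=0$. By (A.2) and (T2), the conditional $L_q$ norm of the supremum is at most
$$
C\sum_{k\ge0}\Big[\{q(k+1)N\Upsilon D2^{-k}\}^{1/2}+q(k+1)\Upsilon D2^{-k}\Big]\le C\Upsilon(\sqrt{qND}+qD).
$$
This proves (2.1).

For (2.2), remove the centering in $X_i$ by Jensen's inequality with an independent copy of the first sample, and then symmetrize the second sample. This leaves $4/(nm)$ times the $L_q$ norm of $\sup_\theta\|\{A(\theta)-A(t)\}\epsilon'\|$. The same chain, with (T3), gives the conditional bound $C\Upsilon(\sqrt{ND}+\sqrt qD)$. ∎

We next transfer these bounds to a center that depends on the score. Split each sample into two halves of nearly equal size. A *block* $\beta$ consists of one half of each sample, so there are four blocks. Restricting the double sum to a block gives $R=\sum_\beta R_\beta$. Lemma A.1 and Theorem 2.1 apply to each block, with the same proofs.

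**Lemma A.2.** *Assume (C1), (C2) and $\Delta\succeq cI$. The following hold on an enlarged probability space.*

*(i) There is $G\sim N(0,\Delta)$ with $\mathbb E\|S-N^{-1/2}G\|^2\le Cr^4$.*

*(ii) For each block there is a random vector $S_\beta$ with $\mathbb E\|S_\beta-S\|^2\le Cr^4$ and the following property. If $E(v)$, $v\in s_0^\perp$, is a jointly measurable family of events determined by the observations in the block, then for every $z\ge1$,*
$$
\mathbb P\{E(S_\beta)\}\le C/z+e^{zp}\sup_v\mathbb P\{E(v)\}^{1/2}.\tag{A.5}
$$
*The events may also depend on auxiliary variables that are independent of the data and of the $S_\beta$.*

*Proof.* Consider a group of boundedly many observations, with at least one from each sample. Its contribution to $S$ has covariance between $cI/N^2$ and $CI/N^2$. After standardization it is a vector $Z$ whose marginals have bounded fourth moments. Hence $\|\mathbb E(ZZ^T\|Z\|^2)\|\le Cp$, and the Frobenius norm of this matrix is at most $Cp^{3/2}$. By (T4), the total contribution of any number of disjoint groups of the same composition can be coupled with a Gaussian vector of the same covariance, with $L_2$ error at most $Cp/N$. The whole sample splits into groups of at most two compositions. This proves (i).

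For (ii), form $\lfloor\min(n,m)/2\rfloor$ disjoint pairs $(X_i,Y_j)$ from observations outside the block. Write $S=S'+S''$, where $S''$ is their contribution, and let $\Gamma=\operatorname{Cov}(S'')\succeq cI/N$. Couple $S''$ with $G''\sim N(0,\Gamma)$ as above, taking $G''$ to be a function of $S''$ and an independent uniform variable. Put $S_\beta=S'+G''$.

Given $S'$, the block and the auxiliary variables, $S_\beta$ has law $N(S',\Gamma)$. Its density with respect to $N(0,\Gamma)$ has second moment $\exp(S'^T\Gamma^{-1}S')$. By Markov's inequality, $S'^T\Gamma^{-1}S'\le2zp$ except with probability $C/z$. On that event, Cauchy–Schwarz bounds the probability of $E(S_\beta)$ by $e^{zp}\mathbb P\{E(G'')\}^{1/2}$. Since $G''$ is independent of the family $E(\cdot)$, (A.5) follows. ∎

We use (A.5) in two ways.

- If $F(v)\ge0$ is determined by the block and $\sup_v\|F(v)\|_{L_p}\le a_N$, then $F(S_\beta)=O_P(a_N)$.
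- If $\sup_v\mathbb P\{E(v)\}\le e^{-q}$ with $q/p\to\infty$, then $\mathbb P\{E(S_\beta)\}\to0$.

**Proof of Theorem 3.1.** The statistic $\Psi_{n,m}$ is an average of means of $\min(n,m)$ i.i.d. half-space indicators [Hoeffding (1963)]. The usual Vapnik–Chervonenkis bound therefore gives $\sup|\Psi_{n,m}-\Psi|=O_P(r)$. By (C3), $\hat\theta$ is well defined and $\|\hat\theta\|\le1$ with probability tending to one. Proposition 2.1(ii), and (2.1) with $\delta=1$ and $q=p$, then give
$$
c\|\hat\theta\|^2\le\Psi(0)-\Psi(\hat\theta)\le O_P(r)\|\hat\theta\|+O_P(r^2).
$$
Thus $\|\hat\theta\|=O_P(r)$. By Taylor expansion, also $\gamma^T\hat\theta=O_P(r^2)$.

Put $Q(\theta)=(\gamma+S)^T\theta-\frac12\theta^TH\theta$ and $\bar\theta=\Pi(S)$. We have $Q(\bar\theta)\ge0$, and $\gamma^T\theta\le0$ on $\Theta$. Hence $\|\bar\theta\|=O_P(r)$ and $\gamma^T\bar\theta=O_P(r^2)$ as well. By Proposition 2.1, uniformly on the segment from $\bar\theta$ to $\hat\theta$,
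$$
\nabla(\Psi+L-Q)(\theta)=\{\nabla\Psi(\theta)-\gamma-\nabla^2\Psi(0)\theta\}+B\gamma\gamma^T\theta+\{\nabla L(\theta)-S\}=O_P(r^2).
$$
Strong concavity gives $Q(\hat\theta)-Q(\bar\theta)\le-c\|\hat\theta-\bar\theta\|^2$. Since $\Psi_{n,m}(\hat\theta)\ge\Psi_{n,m}(\bar\theta)$,
$$
c\|\hat\theta-\bar\theta\|^2\le O_P(r^2)\|\hat\theta-\bar\theta\|+R(\hat\theta)-R(\bar\theta).\tag{A.6}
$$

Define
$$
\Lambda_\beta(t)=\sup_{\theta}\frac{|R_\beta(\theta)-R_\beta(t)|}{\delta_N^2(1+\|\theta-t\|/\delta_N)^{5/4}}.\tag{A.7}
$$
For $\delta=2^k\delta_N$, $k\ge0$, and $q=p$, the right side of (2.1) is at most $C2^k\delta_N^2$. Summing over dyadic shells gives $\sup_t\|\Lambda_\beta(t)\|_{L_p}\le C$. By Lemma A.2, $\Lambda_\beta(\Pi(S_\beta))=O_P(1)$. The map $\Pi$ is $B$-Lipschitz, so $\|\Pi(S_\beta)-\bar\theta\|=O_P(\delta_N)$.

With $x=\|\hat\theta-\bar\theta\|/\delta_N$, (A.6) now yields $x^2\le O_P(1)(1+x)^{5/4}$. Hence $x=O_P(1)$. Since $\hat s=s_0+\hat\theta+O(\|\hat\theta\|^2)$, this proves (3.1).

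The Gaussian version follows from Lemma A.2(i) and the Lipschitz property of $\Pi$. Finally, the coordinates of $H^{-1}S$ are sub-Gaussian with scale $CN^{-1/2}$, so
$$
\|H^{-1}S\|_\infty=O_P\{(\log p/N)^{1/2}\}.\tag{A.8}
$$
Under (C4) we therefore have $\gamma=0$ and $H^{-1}S\in\Theta$ with probability tending to one. The same is true with $N^{-1/2}G$ in place of $S$. ∎

**Proof of Corollary 3.1.** Let $v_N\to v$. The vector $\theta_N=N^{1/2}\Pi(N^{-1/2}v_N)$ maximizes $N^{1/2}\gamma^T\theta+v_N^T\theta-\frac12\theta^TH\theta$ on $N^{1/2}\Theta$. Comparison with zero shows that $\theta_N$ is bounded and $\gamma^T\theta_N\to0$. Every limit point thus lies in $\mathcal C$. Each point of $\mathcal C$ eventually lies in $N^{1/2}\Theta$, so every limit point maximizes $v^T\theta-\frac12\theta^TH\theta$ on $\mathcal C$. The limit law follows from Theorem 3.1 and the extended continuous mapping theorem.

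In the proof of Theorem 3.1, moments beyond the fourth were used only in Proposition 2.1(ii), Theorem 2.1 and (A.8). For fixed $p$, (A.8) follows from Chebyshev's inequality. The gradients $\nabla\psi_1,\nabla\psi_2$ are Lipschitz in $\theta$ with square integrable constants, so Proposition 2.1(ii) follows from Corollary 19.35 of van der Vaart (1998).

To replace Theorem 2.1, note that an entry of $A$ can vary on the ball only if $|T+t^TW|\le\delta\|W\|$ for that pair. The expected number of such pairs is at most $CN^2\delta$. Chaining on them in the Frobenius norm, by (T1) and (T2), bounds the $L_2$ norm of the supremum in (2.1) by $C_p\sqrt\delta/N$. For fixed $p$ this is enough in (A.5) and (A.7). ∎

**Proof of Theorem 3.2.** Only the lower bounds remain. Passing to subsequences, we may assume that either $\liminf p^2/N>0$ or $p^2/N\to0$.

In the first case $p\to\infty$. Lemma A.2(i) and Proposition 2.1 give $\|H^{-1}S\|\ge cr$ with probability tending to one. Since $H^{-1}S\perp s_0$, the vector $s_0+H^{-1}S$ is then at distance at least $cr^2$ from the unit sphere. As $r^2\asymp\delta_N$, the result follows.

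In the second case put $\delta=(p/N^2)^{1/3}$. Then
$$
r^2=o(\delta),\quad \delta=o(N^{-1/2}),\quad p\delta\to0,\quad N\delta\ge N^{1/3},\quad \sqrt{p\delta}/N=\delta^2 .
$$
It suffices to treat $\hat\theta$. We perturb the data so slightly that their law and the score barely change, while the fine structure of $R$ is randomized.

*Step 1: perturbation.* Choose $b$ with $\delta=o(b)$ and $b=o(N^{-1/2})$. Let $\zeta_i^\pm$ and $\omega_j^\pm$ be independent and uniform on $[-b,b]$, and put
$$
X_i^\pm=X_i+\zeta_i^\pm s_0,\quad Y_j^\pm=Y_j+\omega_j^\pm s_0,\quad X_i^*=X_i^{\epsilon_i},\quad Y_j^*=Y_j^{\epsilon_j'}.
$$
By the information bound in (C2), the squared Hellinger distance between the laws of the starred and original samples is $O(Nb^2)=o(1)$. We may therefore prove the result for the starred sample. The perturbed distributions satisfy (C1) and (C2). Write $\Psi_{n,m}^*=\Psi^*+L^*+R^*$ for the decomposition relative to them. Let $S^*$ be the original statistic $S$ evaluated at the starred data.

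The perturbations are symmetric and $\pi'$ is Lipschitz. Hence (A.1) gives $\|\nabla\Psi^*-\nabla\Psi\|\le Cb^2$, and similarly $\|\mathbb E(S^*-S)\|\le Cb^2$. Since $f$ and $g$ are Lipschitz, the covariance matrices of $S^*-S$ and of the centered vector $\nabla L^*(0)-S$ have traces at most $Cb^2r^2$. Both vectors are thus $O_P(r^2)$.

Fix a block $\beta_1$ and put $t=H^{-1}S_{\beta_1}$. This vector is independent of the perturbations and the signs. It lies within $O_P(r^2)=o_P(\delta)$ of $H^{-1}S^*$ and of every $H^{-1}S_\beta$. By Proposition 2.1, uniformly in $\|h\|\le\delta$,
$$
\Psi^*_{n,m}(t+h)-\Psi^*_{n,m}(t)=Z(h)-\tfrac12h^THh+o_P(\delta^2),\qquad Z(h):=R^*(t+h)-R^*(t).\tag{A.9}
$$
By (A.8) and (C4), all these points $t+h$ lie in $\Theta$ with probability tending to one.

*Step 2: test points.* Fix a large integer $K$. Let $\mathcal V$ be a maximal $1/2$-separated subset of the unit sphere of $s_0^\perp$, and put
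$$
\mathcal T=\{2^{-k}\delta v:K<k\le2K,\ v\in\mathcal V\},\qquad \ell=\log|\mathcal T|,\qquad \sigma(h)=\|h\|^{1/2}/N .
$$
Then $cp+\log K\le\ell\le Cp+\log K$. Distinct $h,h'\in\mathcal T$ with $\|h\|\ge\|h'\|$ satisfy $\|h-h'\|\ge\|h\|/2$.

For signs $\alpha,\alpha'$, let $A^{\alpha\alpha'}$ be the matrix $A$ of the sample $(X_i^\alpha,Y_j^{\alpha'})$. Let $Z_i^\pm(h)$ be the $i$th row term of $Z(h)$ with $X_i^\pm$ in place of $X_i^*$. Put $Z^\pm=\sum_iZ_i^\pm$ and $\bar Z=\mathbb E_\zeta Z^+$, where $\mathbb E_\zeta$ integrates over the $\zeta$'s only.

Call $(i,j)$ *good* for $(h,h')$ if $A_{ij}^{++}(t+h)\ne A_{ij}^{++}(t+h')$, while each of the other three entries $A_{ij}^{\alpha\alpha'}$ is constant on $\{t,t+h,t+h'\}$. We claim that, with probability tending to one and with constants independent of $K$, the following hold for all distinct $h,h'\in\mathcal T$:

(a) $\big\||A^{\alpha\alpha'}(t+h)-A^{\alpha\alpha'}(t)|\big\|\le CN\|h\|$.

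(b) $\sum_iZ_i^\pm(h)^2\le C\sigma(h)^2$ and $\mathbb E_\zeta\sum_iZ_i^+(h)^2\le C\sigma(h)^2$.

(c) If $\|h\|\ge\|h'\|$, there are at least $cN^2\|h\|$ good pairs.

We also claim:

(d) $\max_{h\in\mathcal T}|\bar Z(h)|=o_P(\delta^2)$.

For (a) and (b), work block by block on the ball of radius $2\|h\|$ about $H^{-1}S_\beta$. With probability tending to one it contains $t$ and $t+h$. At a fixed center, apply Lemma A.1, and apply (2.2) with $q=N\|h\|$, using Jensen's inequality for $\mathbb E_\zeta$. Since $q\|h\|\le1$, the required bounds fail with probability at most $Ce^{-q}$. Since $q/p\to\infty$, (A.5) applies. There are only $K$ radii, and the triangle inequality combines the blocks.

For (c), note that $\pi'(0)^2\le C\pi(0)$, because $\pi\ge0$ and $\pi'$ is Lipschitz. For unit $a$, (A.1), (C3) and Cauchy–Schwarz give
$$
1/B\le\mathbb E\{\pi'(0)(a^TW)^2\}\le C\big[\mathbb E\{\pi(0)|a^TW|\}\big]^{1/2}.
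$$
Let $t_0$ be a fixed center whose norm is below a small constant. Then
$$
\mathbb P\{A^{++}_{ij}(t_0+h)\ne A^{++}_{ij}(t_0+h')\}\ge\|h-h'\|\{c-C(\|t_0\|+\delta+b)\}\ge c\|h\| .
$$
Suppose that this event occurs but the pair is not good, and put $w=|h^TW|+|h'^TW|$. Then $|T+\omega_j^+-\zeta_i^++t_0^TW|\le w$, and $\omega_j^+-\zeta_i^+$ is within $2w$ of another offset $\omega_j^{\alpha'}-\zeta_i^\alpha$. The probability of this is at most $C\mathbb Ew^2/b=o(\|h\|)$. So each pair is good with probability at least $c\|h\|$.

By Hoeffding's averaging representation and Chernoff's bound, block $\beta_1$ has fewer than $cN^2\|h\|$ good pairs with probability at most $e^{-cN\|h\|}$. A union bound over $\mathcal T^2$, followed by (A.5) and $\|t\|=o_P(1)$, proves (c).

For (d), let $\bar R_\beta$ be the $\mathbb E_\zeta$-average of the degenerate process of $(X_i^+,Y_j^*)$ on block $\beta$. This is the degenerate process of $(X_i,Y_j^*)$ with a smoothed kernel. At a fixed center $t_0$, symmetrization of its increment leads to a submatrix $M$ of $\mathbb E_\zeta\{A(t_0+h)-A(t_0)\}$, with $A$ computed from $(X_i^+,Y_j^*)$. By Lemma A.1 and Jensen's inequality, $\||M|\|$ has $L_{2p}$ norm at most $CN\delta$. Also $|M_{ij}|\le(|h^T\xi_i|+|h^T\eta_j|)/(2b)$. Therefore
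$$
\|M\|_F^2\le\frac{\sqrt N}{2b}\,\big\||M|\big\|\Big[\Big\{\sum_i(h^T\xi_i)^2\Big\}^{1/2}+\Big\{\sum_j(h^T\eta_j)^2\Big\}^{1/2}\Big],
$$
and the right side has $L_p$ norm at most $CN^2\delta^2/b$. By (T2),
$$
\|\bar R_\beta(t_0+h)-\bar R_\beta(t_0)\|_{L_p}\le C(\delta\sqrt{p/b}+p\delta)/N=o(\delta^2).
$$
Choose $\delta'=o(\delta)$ with $\max(p,N^{1/4})=o(N\delta')$. By (2.1) and Jensen's inequality, the oscillation of $\bar R_\beta$ on any fixed ball of radius $\delta'$ also has $L_p$ norm $o(\delta^2)$. Maximizing over $\mathcal T$ costs a factor $|\mathcal T|^{1/p}\le CK$. Hence
$$
\sup_{t_0}\Big\|\max_{h\in\mathcal T}\sup_{\|t'-t_0\|\le\delta'}|\bar R_\beta(t'+h)-\bar R_\beta(t')|\Big\|_{L_p}=o(\delta^2).
$$
Lemma A.2 transfers this bound to $t_0=H^{-1}S_\beta$, which is within $o_P(\delta')$ of $t$. Summing over blocks proves (d).

*Step 3: separation.* Define $a(h)\in\mathbb R^n$ by $a_i(h)=\{Z_i^+(h)-Z_i^-(h)\}/\{2\sigma(h)\}$. Then
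$$
\frac{Z(h)}{\sigma(h)}=\frac{Z^+(h)+Z^-(h)}{2\sigma(h)}+\epsilon^Ta(h).\tag{A.10}
$$
Condition on everything except the signs, and suppose that (a) and (c), which do not involve the signs, hold. The vector $a(h)$ is an affine function of $\epsilon'$. The centering terms cancel in its linear part, which has matrix
$$
\frac1{4nm\,\sigma(h)}\sum_{\alpha,\alpha'}\alpha\alpha'\{A^{\alpha\alpha'}(t+h)-A^{\alpha\alpha'}(t)\}.
$$
For $\|h\|\ge\|h'\|$ write $a(h)-a(h')=v_0+M\epsilon'$. By (a), $\|M\|\le C\delta^{1/2}$. On good pairs, $|M_{ij}|\ge1/(N\|h\|^{1/2})$.

Let $d_i$ be the number of good pairs in row $i$. By (c), $\sum d_i\ge cN^2\|h\|$. By (a), $\sum d_i^2\le CN^3\|h\|^2$. Hölder's inequality gives
$$
\sum_i d_i^{1/2}\ge\Big(\sum_i d_i\Big)^{3/2}\Big(\sum_i d_i^2\Big)^{-1/2}\ge cN^{3/2}\|h\|^{1/2}.
$$
By symmetry and Khintchine's inequality, $\mathbb E\|v_0+M\epsilon'\|_1\ge\mathbb E\|M\epsilon'\|_1\ge c\sqrt N$. This norm is a convex function of $\epsilon'$ with Lipschitz constant at most $C(N\delta)^{1/2}$. By (T3), it falls below half its mean with probability at most $Ce^{-c/\delta}$. Since $\ell\delta\to0$, with probability tending to one
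$$
\|a(h)-a(h')\|_1\ge c\sqrt N\quad\text{for all distinct }h,h'\in\mathcal T.\tag{A.11}
$$

*Step 4: a large increment.* Suppose that (A.11) holds, and let $\mathcal T'$ contain at least half of $\mathcal T$. Apply (T5) to $\{a(h):h\in\mathcal T'\}$. Either $w\ge c\sqrt N$, or the vectors $a''(h)$ are $c\sqrt N$-separated in $\ell_1$, and hence $c$-separated in $\ell_2$. In the latter case Sudakov's Gaussian minoration gives $w\ge c\sqrt\ell$. So in either case there is $c_1>0$, independent of $K$ and $\mathcal T'$, with
$$
\mathbb E_\epsilon\max_{h\in\mathcal T'}\epsilon^Ta(h)\ge3c_1\sqrt\ell .
$$
By (b) and (T3), this maximum exceeds $2c_1\sqrt\ell$ except with conditional probability $C/\ell$.

Take $\mathcal T'=\{h:Z^+(h)+Z^-(h)\ge-2c_1\sqrt\ell\,\sigma(h)\}$, which does not depend on $\epsilon$. Given all variables other than the $\zeta$'s, $Z^\pm(h)$ is a sum of independent terms with mean $\bar Z(h)$. By (b), its variance is at most $C\sigma(h)^2$. By (d), the mean is negligible relative to $\sqrt\ell\,\sigma(h)\ge c2^{-K}\delta^2$. The inequalities of Chebyshev and Markov give $\mathbb P(|\mathcal T'|<|\mathcal T|/2)\le C/\ell+o(1)$.

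By (A.10), with probability at least $1-C/\log K-o(1)$ some $h\in\mathcal T$ therefore satisfies
$$
Z(h)\ge c_1\sqrt\ell\,\sigma(h)\ge c_2\delta^{3/2}\|h\|^{1/2}.
$$

*Step 5: conclusion.* For $h\in\mathcal T$ we have $h^THh\le C2^{-3K/2}\delta^{3/2}\|h\|^{1/2}$. For large $K$, the increment (A.9) at the point just found is thus at least $c_22^{-K-1}\delta^2-o_P(\delta^2)$.

On the other hand, (2.1) and Lemma A.2 give $\sup_{\|h\|\le2\varepsilon\delta}|Z(h)|=O_P(\varepsilon^{1/2}\delta^2)$ for each fixed $\varepsilon\in(0,1/2)$. As $N\to\infty$, the tightness in this bound is uniform in $\varepsilon$. If $\varepsilon$ is small relative to $4^{-K}$, then with high probability no point within $2\varepsilon\delta$ of $t$ is a maximizer. Hence
$$
\lim_{\varepsilon\downarrow0}\limsup_N\mathbb P(\|\hat\theta^*-H^{-1}S^*\|\le\varepsilon\delta)\le C/\log K .
$$
Letting $K\to\infty$ completes the proof. ∎

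**Proof of Corollary 3.2.** Statements (a) and (b) are equivalent by Theorem 3.2. The Gaussian version of (3.1) shows that (a) implies (c).

If (a) fails, pass to a subsequence on which $p^2/N$ is bounded below. There $\|\hat s-s_0\|\ge\|H^{-1}S\|-O_P(\delta_N)\ge cr$ with probability tending to one. Hence
$$
N^{1/2}s_0^T(\hat s-s_0)=-\tfrac12N^{1/2}\|\hat s-s_0\|^2\le-cp/N^{1/2},
$$
and (c) fails for $a=s_0$. ∎

**Proof of Proposition 3.1.** Here $\Psi(\theta)=\Phi[\kappa/\{2(1+\|\theta\|^2)\}^{1/2}]$. Thus $H=\lambda I$ with $\lambda\asymp\kappa$ for $0<\kappa\le1$, and $\nabla\Psi(\theta)=-\lambda\theta+O(\|\theta\|^3)$. For fixed $\kappa$, Example 2.1 gives (C1)–(C3), and (C4) is immediate. With $\sigma_\pm^2=1\pm e^T\theta+\|\theta\|^2$,
$$
\psi_1(X,\theta)=\Phi\{(\kappa-U-\theta^T\xi)/\sigma_-\},\qquad \psi_2(Y,\theta)=\Phi\{(V+\theta^T\eta)/\sigma_+\}.
$$
Let $\varphi=\Phi'$ and $z=\kappa-U$. Then $\phi_1=\varphi(z)(ze/2-\xi)$ and $\operatorname{Cov}(\xi\mid U)\succeq\frac34I$. So (C1), (C2) and $\Delta\succeq cI$ hold uniformly in $\kappa$. We write $O_P^*$ for bounds whose tightness as $N\to\infty$ is uniform in $\kappa\in(0,1]$.

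*A second-order expansion.* For $j\le3$, the $j$th derivative of $\psi_1$ in unit directions $a_1,\dots,a_j$ is bounded by $C\prod_l(1+|a_l^T\xi|)$. Therefore, for unit $a,a'$,
$$
|a^T\{\nabla^2\psi_1(X,\theta)-\nabla^2\psi_1(X,0)\}a'|\le C(1+|a^T\xi|)(1+|a'^T\xi|)\min(1,\|\theta\|+|\theta^T\xi|).
$$
The $k$th moment of the right side is at most $k!\,C^k\|\theta\|^2$ for $k\ge2$. The same holds for $\psi_2$. Bernstein's inequality and the chaining used for Proposition 2.1(ii) give, for every fixed $K$,
$$
\sup_{\|\theta\|\le Kr}\|\nabla L(\theta)-S-\nabla^2L(0)\theta\|=O_P(r^3).
$$
Proposition 2.1(ii) also gives $\|\nabla^2L(0)\|=O_P^*(r)$.

Put $\theta^\circ=\lambda^{-1}S+\lambda^{-2}\nabla^2L(0)S$. Since $r^2=o(p^{-1/2})$, (A.8) shows that $\theta^\circ\in\Theta$ with probability tending to one. As $\delta_N\asymp r^2$, both $\hat\theta$ and $\theta^\circ$ equal $\lambda^{-1}S+O_P(r^2)$ for fixed $\kappa$. On the segment between them,
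$$
\nabla(\Psi+L)(\theta)=-\lambda(\theta-\theta^\circ)+O_P(r^3).
$$
It follows that
$$
\tfrac\lambda2\|\hat\theta-\theta^\circ\|^2\le R(\hat\theta)-R(\theta^\circ)+o_P(r^4).
$$
By Lemma A.2, $\Lambda_\beta(\lambda^{-1}S_\beta)=O_P^*(1)$ and $\|\lambda^{-1}S_\beta-\theta^\circ\|=O_P^*(\kappa^{-2}r^2)$. With $x=\|\hat\theta-\theta^\circ\|/r^2$, we obtain $\kappa x^2\le O_P^*(1)(x+\kappa^{-2})^{5/4}$. Hence
$$
\|\hat\theta-\theta^\circ\|=O_P^*(\kappa^{-7/4}r^2).\tag{A.12}
$$

*The bias.* Take an orthonormal basis of $s_0^\perp$ whose first vector is $e$. For $k\ge2$, at $\theta=0$,
$$
\partial_k\psi_1=-\xi_k\varphi(z),\qquad \partial_1\partial_k\psi_1=-\xi_k\varphi(z)\big(\tfrac12+z\xi_1-\tfrac12z^2\big).
$$
We have $\mathbb E(\xi_1\mid U)=U/2$. At $\kappa=0$ the covariance of these two variables is therefore
$$
\mathbb E\{\varphi(U)^2(\tfrac12-U^2)\}=\tfrac16\int\varphi^3 .
$$
For $\psi_2$ the same computation gives the opposite sign. Since $1/n-1/m=3/(2N)$,
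$$
\mathbb E\{e^T\nabla^2L(0)S\}=\{b_\kappa+o(1)\}r^2,
$$
where $b_\kappa$ is continuous in $\kappa$ and $b_0=\frac14\int\varphi^3>0$. Separating diagonal and off-diagonal terms in this inner product of sample means shows that its variance is $O(p^2/N^3+p/N^2)=o(r^4)$.

Finally, $\lambda^{-1}e^TS=O_P^*(\kappa^{-1}N^{-1/2})=O_P^*(\kappa^{-1}r^2)$. Together with (A.12), this shows that both $e^T\hat\theta$ and $e^T(\hat\theta-H^{-1}S)$ equal
$$
\lambda^{-2}r^2\{b_\kappa+O_P^*(\kappa^{1/4})\}.
$$
Choosing $\kappa$ small enough completes the proof. ∎

## References

Andrews, D. W. K. (1999). Estimation when a parameter is on a boundary. *Econometrica* **67** 1341–1383.

Bednorz, W. and Latała, R. (2014). On the boundedness of Bernoulli processes. *Ann. of Math.* **180** 1167–1203.

Bonis, T. (2020). Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. *Probab. Theory Related Fields* **178** 827–860.

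Chen, X. and Kato, K. (2020). Jackknife multiplier bootstrap: finite sample approximations to the $U$-process supremum with applications. *Probab. Theory Related Fields* **176** 1097–1163.

Clémençon, S., Lugosi, G. and Vayatis, N. (2008). Ranking and empirical minimization of $U$-statistics. *Ann. Statist.* **36** 844–874.

Davidov, O. and Peddada, S. (2013). The linear stochastic order and directed inference for multivariate ordered distributions. *Ann. Statist.* **41** 1–40.

Fan, Y., Han, F., Li, W. and Zhou, X.-H. (2020). On rank estimators in increasing dimensions. *J. Econometrics* **214** 379–412.

Geyer, C. J. (1994). On the asymptotics of constrained $M$-estimation. *Ann. Statist.* **22** 1993–2010.

Han, A. K. (1987). Non-parametric analysis of a generalized regression model: the maximum rank correlation estimator. *J. Econometrics* **35** 303–316.

Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *J. Combin. Theory Ser. A* **69** 217–232.

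Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

Kim, J. and Pollard, D. (1990). Cube root asymptotics. *Ann. Statist.* **18** 191–219.

Pepe, M. S. and Thompson, M. L. (2000). Combining diagnostic test results to increase accuracy. *Biostatistics* **1** 123–140.

Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. *Ann. Statist.* **16** 356–366.

Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* **18** no. 82.

Sherman, R. P. (1993). The limiting distribution of the maximum rank correlation estimator. *Econometrica* **61** 123–137.

Subbotin, V. (2007). Asymptotic and bootstrap properties of rank regressions. MPRA Paper 9030.

Talagrand, M. (1996). A new look at independence. *Ann. Probab.* **24** 1–34.

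van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press.
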